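\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HHom}{\underline{\mathrm{Hom}}}
\newcommand{\EExt}{\underline{\mathrm{Ext}}}
\newcommand{\DDef}{\underline{\mathrm{Def}}}
\newcommand{\Lift}{\underline{\mathrm{Lift}}}
\newcommand{\Amod}{A\text{-mod}}
\newcommand{\AAmod}{A'\text{-mod}}
\newcommand{\id}{\mathrm{id}}

\title{Deformations of Modules through Baer Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

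\begin{document}

\begin{abstract}
L.~Herr showed that the deformations of a module along a squarezero extension of rings in a topos form a gerbe on a site of modules, that cohomology on this site is $\Ext$, and that the class of the gerbe is the negative of Illusie's obstruction. We give a short proof of these theorems, and of his comparison of Illusie's exact sequence with a Leray spectral sequence, in the same generality. One short exact sequence of \v{C}ech complexes computes the cohomology, and descent follows from that computation. One Baer difference compares the obstructions. No butterflies are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a topos and let
\[0 \to J \to A' \to A \to 0\]
be an extension of rings in $E$ with $J^2 = 0$. Let $M$ and $K$ be $A$-modules. All tensor products are over $A'$, and formulas with elements refer to local sections in $E$. In an extension of $A'$-modules
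\[\xi : \quad 0 \to K \to M' \to M \to 0,\]
the action of $J$ on $M'$ is recorded by the map $\theta(\xi) : J \otimes M \to K$ sending $j \otimes m$ to $jm'$, where $m'$ is any local lift of $m$. Call $\xi$ a \emph{deformation} of $u : J \otimes M \to K$ if $\theta(\xi) = u$.

\begin{question}\label{question}
Which maps $u$ have a deformation, and how are their deformations classified?
\end{question}

Illusie answers with a class in $\Ext^2_A(M,K)$ \cite[IV.3.1]{illusie}. Choose a flat $A'$-module $H$ surjecting onto $M$, with kernel $L$. Flatness gives $JH = J \otimes H$, hence $JH/JL = J \otimes M$, and there is a 2-extension of $A$-modules
\begin{equation}\label{omega}
\omega : \quad 0 \to J \otimes M \to L/JL \to H/JH \to M \to 0.
\end{equation}
Illusie's obstruction is its pushout $u \smile \omega$ along $u$ \cite[IV.3.1.9]{illusie}.

Herr \cite{herr} answers with a gerbe, using the following analogue of Wise's topology on algebras \cite{wise1}.

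\begin{definition}\label{topology}
A family $\{N_i \to N\}$ in $\Amod$ is a \emph{cover} if any finitely many sections of $N$ over an object $U \in E$ lift, locally on $U$, to one and the same $N_i$.
\end{definition}

Put $h_K = \Hom_A(-,K)$, and write $H^p(A/M,-)$ for cohomology on the site $\Amod/M$. Let $\DDef(u)$ be the fibered category over $\Amod/M$ whose fiber at $N \to M$ is the groupoid of deformations of
\[u|_N : J \otimes N \to J \otimes M \to K.\]
The next three statements are Theorems 1.5, 1.3 and 1.6 of \cite{herr}. The first two give meaning to the third, which is the main theorem. Signs are fixed in Appendix \ref{signs} and agree with Herr's.

\begin{theorem}\label{ext}
The presheaf $h_K$ is a sheaf. There is a unique isomorphism of $\delta$-functors in $K$
\[\nabla : \Ext^p_A(M,K) \xrightarrow{\ \sim\ } H^p(A/M,h_K)\]
which is the identity for $p = 0$, and it is natural in $M$.
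\end{theorem}

\begin{theorem}\label{gerbe}
$\DDef(u)$ is an $h_K$-banded gerbe on $\Amod/M$.
\end{theorem}

\begin{theorem}\label{main}
For every $u : J \otimes M \to K$,
\[[\DDef(u)] = -\nabla(u \smile \omega) \quad \text{in } H^2(A/M,h_K).\]
\end{theorem}

The general properties of gerbes then settle Question \ref{question}. A deformation exists exactly when $u \smile \omega = 0$. In that case the isomorphism classes of deformations form a torsor under $\Ext^1_A(M,K)$, and each deformation has automorphism group $\Hom_A(M,K)$.

We also reprove the remaining comparison, \cite[Theorem 1.8]{herr}. The inclusion $\Amod/M \subseteq \AAmod/M$ preserves finite limits and covers, so it defines a morphism of sites $\pi : \AAmod/M \to \Amod/M$. Put $h'_K = \Hom_{A'}(-,K)$, so that $\pi_* h'_K = h_K$.

\begin{theorem}\label{fiveterm}
Illusie's sequence is isomorphic to the 5-term exact sequence of the Leray spectral sequence of $\pi$. That is, there is a commutative diagram
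\begin{equation}\label{ladder}
\begin{tikzcd}[column sep=1.2em, cells={font=\small}]
0 \ar[r] & \Ext^1_A(M,K) \ar[r] \ar[d,"\nabla"] & \Ext^1_{A'}(M,K) \ar[r,"\theta"] \ar[d,"\nabla"] & \Hom_A(J \otimes M,K) \ar[r,"\smile\omega"] \ar[d] & \Ext^2_A(M,K) \ar[r] \ar[d,"\nabla"] & \Ext^2_{A'}(M,K) \ar[d,"\nabla"] \\
0 \ar[r] & H^1(A/M,h_K) \ar[r] & H^1(A'/M,h'_K) \ar[r] & H^0(A/M,R^1\pi_*h'_K) \ar[r,"d_2"] & H^2(A/M,h_K) \ar[r] & H^2(A'/M,h'_K)
\end{tikzcd}
\end{equation}
whose vertical arrows are isomorphisms. In particular, the top row is exact.
\end{theorem}

The proofs in \cite{herr} begin by descending extensions by hand, which means building a module structure on an arbitrary torsor. Injectives are then shown to be acyclic by an induction starting from that result, with three successive cases for the \v{C}ech complex. Theorem \ref{main} is reached through descent for submodules and arrows, the 2-groupoid of butterflies, and a proof that butterflies form a gerbe. The sequel on algebras \cite{herr2} also works with butterflies.

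Two observations let us omit these steps. First, separating the kernels of a cover from its images reduces its \v{C}ech complex to contractible ones (Lemma \ref{cech}). This proves Theorem \ref{ext} before any descent is known, and descent is then a formal consequence. Second, the two halves of $u \smile \omega$ are a submodule and a quotient of a single $A'$-module $W$. This module is a local deformation of $u$. Subtracting deformations from it proves Theorem \ref{main}, the subtraction being the source of the sign, and mapping it to an injective sheaf computes $d_2$.

Several ideas here are borrowed. The site, the statements, and the route to Theorem \ref{ext} through \v{C}ech cohomology with injective coefficients are from \cite{herr}, which credits Wise for much of its content and follows \cite{wise1}; Wise compared the obstructions for algebras in \cite{wise2}. Pushing out a flat presentation to produce deformations is familiar from \cite[Tag 08L8]{stacks} and \cite[\S\S3--4]{herr}. The module $W$ is an \emph{extension panach\'ee}, and our Baer difference is Grothendieck's action of extensions on these \cite[IX.9.3]{sga7}. Herr's comparison functor \cite[Lemma 4.6]{herr} is a related construction going in the opposite direction. No result of \cite{herr} is used below. Beyond elementary homological algebra, we use only the general facts about sites listed in Appendix \ref{signs}.

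\section{The Topology on $A$-mod}

This section contains the one computation we make with covers. It is immediate from Definition \ref{topology} that covers are stable under base change and composition, and that a single epimorphism is a cover. Covers are indexed by small sets, and sheaves are taken in a universe containing $\Amod$.

To any family $\{N_i \to N\}$, covering or not, attach the complex
\[C\{N_i \to N\} : \quad \cdots \to \bigoplus_{i_0,i_1} N_{i_0} \times_N N_{i_1} \to \bigoplus_{i_0} N_{i_0} \to N \to 0.\]
The sums run over all tuples of indices, and the differentials are the alternating sums of the projections. If some member $N_j \to N$ has a linear section $s$, this complex is contractible. The homotopy is $s$ on $N$ and
\[(x_0,\dots,x_p) \mapsto (s(x),x_0,\dots,x_p)\]
on the other terms, where $x \in N$ is the common image of the $x_k$.

\begin{lemma}\label{cech}
If $\{N_i \to N\}$ is a cover, then $C\{N_i \to N\}$ is exact.
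\end{lemma}

\begin{proof}
Let $S_i$ be the kernel and $P_i$ the image of $N_i \to N$. The map
\[N_{i_0} \times_N \cdots \times_N N_{i_p} \to P_{i_0} \cap \cdots \cap P_{i_p}\]
is an epimorphism with kernel $S_{i_0} \times \cdots \times S_{i_p}$. So there is a short exact sequence of complexes
\[0 \to C\{S_i \to 0\} \to C\{N_i \to N\} \to C\{P_i \to N\} \to 0.\]
The left complex is contractible, because each $S_i \to 0$ has a section.

Locally in $E$, a cycle of the right complex has finitely many components, each a section of $N$. By the definition of a cover, after localizing further they all lie in a single $P_j$. The cycle then belongs to the subcomplex $C\{P_i \cap P_j \to P_j\}_i$. This subcomplex is contractible, since its $j$th member is the identity of $P_j$. Thus every cycle is locally a boundary, and the right complex is exact. Hence so is the middle one.
\end{proof}

\section{Cohomology on $A$-mod}

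We now compute the cohomology of $h_K$ and read off descent for extensions. The ring $A$ is arbitrary in this section, so the results also hold for $A'$.

\begin{proof}[Proof of Theorem \ref{ext}]
The augmented \v{C}ech complex of $h_K$ for a cover $\{N_i \to N\}$ is
\[\Hom_A(C\{N_i \to N\},K).\]
By Lemma \ref{cech} and the left exactness of $\Hom$, the presheaf $h_K$ is a sheaf. If $K$ is injective, the whole complex is exact, so $H^p(A/M,h_K) = 0$ for $p > 0$ by Cartan's criterion (\ref{cartan}).

The functor $K \mapsto h_K$ is exact. Indeed, it is left exact, and if $B \to C$ is an epimorphism, then any $N \to C$ lifts to $B$ on the cover $N \times_C B \to N$. Therefore $K \mapsto H^\bullet(A/M,h_K)$ is a $\delta$-functor which equals $\Hom_A(M,K)$ in degree zero and vanishes on injectives in positive degrees. It is thus universal, and uniquely isomorphic to $\Ext^\bullet_A(M,-)$. Universality also gives naturality in $M$.
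\end{proof}

For an extension of $A$-modules $\xi : 0 \to K \to N' \to N \to 0$, let $h_{N'|N}$ be the sheaf on $\Amod/N$ represented by $N'$. It is the $h_K$-torsor of preimages of $\id_N$ under $h_{N'} \to h_N$. The automorphisms of $\xi$ are the maps
\begin{equation}\label{band}
x \mapsto x + \varphi(n), \qquad \varphi \in \Hom_A(N,K),
\end{equation}
where $n \in N$ is the image of $x \in N'$.

\begin{corollary}\label{descent}
The functor $\xi \mapsto h_{N'|N}$ is an equivalence from extensions of $N$ by $K$ to $h_K$-torsors on $\Amod/N$. Consequently, the fibered category $\EExt^1_A(-,K)$ of extensions is a stack on $\Amod$.
\end{corollary}

\begin{proof}
Both categories are groupoids. The class of $h_{N'|N}$ is $\partial(\id_N) = \nabla[\xi]$, so the functor is bijective on isomorphism classes. It sends \eqref{band} to translation by $\varphi$, so it is bijective on automorphism groups. It is therefore an equivalence. It commutes with pullback in $N$, and torsors form a stack.
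\end{proof}

\section{Deformations and Cohomology}

This section constructs $W$ and uses it to prove Theorems \ref{gerbe} and \ref{main}. For a section $x$ of a module over $M$, write $\bar x$ for its image in $M$.

Put $Y = H/JH$, and define $W$ by pushing out along $u$:
\[\begin{tikzcd}
0 \ar[r] & J \otimes M \ar[r] \ar[d,"u"'] & H/JL \ar[r] \ar[d] & Y \ar[r] \ar[d,equal] & 0 \\
0 \ar[r] & K \ar[r] & W \ar[r] & Y \ar[r] & 0.
\end{tikzcd}\]
Let $X$ be the kernel of $W \to Y \to M$. We need two properties of this construction.

First, the bottom row is a deformation of $u|_Y$:
\begin{equation}\label{action}
jw = u(j \otimes \bar w) \qquad (j \in J,\ w \in W).
\end{equation}
This holds by definition when $w$ comes from $H/JL$, and both sides vanish when $w \in K$.

Second, the kernel of $H/JL \to M$ is $L/JL$, so $X$ is the pushout of $J \otimes M \to L/JL$ along $u$. Thus $X$ is an $A$-module, and comparison with \eqref{omega} gives
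\begin{equation}\label{pushout}
u \smile \omega : \quad 0 \to K \to X \to Y \to M \to 0.
\end{equation}

\begin{lemma}\label{local}
The map of presheaves on $\Amod$
\[\theta : \Ext^1_{A'}(-,K) \to \Hom_A(J \otimes -,K)\]
is locally injective and locally surjective, and its target is a sheaf. In other words, it is the sheafification map of its source.
\end{lemma}

\begin{proof}
The target is represented by the $A$-module $\HHom_A(J,K)$, so it is a sheaf. The formula for $\theta$ shows that it commutes with pullback and is additive for Baer sums.

If $0 \to K \to N' \to N \to 0$ is in the kernel of $\theta$, then $J$ kills $N'$. So $N' \to N$ is a cover in $\Amod$, and the extension splits on it. This proves local injectivity. By \eqref{action}, the map $u$ is in the image of $\theta$ on the cover $Y \to M$. Since $M$ and $u$ were arbitrary, this proves local surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gerbe}]
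By Corollary \ref{descent} for $A'$, extensions of $A'$-modules form a stack on $\AAmod/M$. They remain a stack on $\Amod/M$, because the inclusion preserves covers and fiber products. By Lemma \ref{local}, the condition $\theta(\xi) = u|_N$ is local, so $\DDef(u)$ is a stack. By the same lemma, it is locally nonempty and any two objects are locally isomorphic. Formula \eqref{band} identifies its automorphism sheaves with $h_K$, compatibly with isomorphisms and pullback.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cut \eqref{pushout} into
\[0 \to K \to X \to P \to 0 \qquad \text{and} \qquad 0 \to P \to Y \to M \to 0.\]
Since $\nabla$ commutes with boundary maps, $\nabla(u \smile \omega) = \partial\partial(\id_M)$. By (\ref{gerbes}), this is the class of the gerbe $\Lift(h_{Y|M})$ of lifts of the $h_P$-torsor $h_{Y|M}$ to an $h_X$-torsor. It suffices to find a morphism $\DDef(u) \to \Lift(h_{Y|M})$ inducing $-1$ on $h_K$.

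Given a deformation $\xi : 0 \to K \to N' \to N \to 0$ of $u|_N$, form the Baer difference
\[Q = (W \times_M N') \big/ \{(k,k) : k \in K\}.\]
For $(w,x) \in W \times_M N'$ we have $\bar w = \bar x$, so \eqref{action} and $\theta(\xi) = u|_N$ give
\[j(w,x) = \big(u(j \otimes \bar w),\, u(j \otimes \bar w)\big).\]
Thus $J$ kills $Q$. The map $W \times_M N' \to N$ is an epimorphism with kernel $X \times K$, so we obtain an extension of $A$-modules
\[0 \to X \to Q \to N \to 0,\]
where $a \in X$ maps to $[a,0]$. The projection $Q \to W/K = Y$ lies over $N \to M$ and restricts to $X \to P$. It therefore makes the $h_X$-torsor $h_{Q|N}$ a lift of $h_{Y|M}$ over $N$. The construction is functorial in $\xi$ and commutes with pullback in $N$, so it is a morphism of gerbes.

Finally, the automorphism \eqref{band} of $\xi$ acts on $Q$ by
\[[w,x] \longmapsto [w,\,x + \varphi(n)] = [w - \varphi(n),\,x].\]
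On $h_{Q|N}$, this is translation by $-\varphi$.
\end{proof}

\begin{remark}
By Corollary \ref{descent}, an object of $\Lift(h_{Y|M})$ over $N$ amounts to an extension $Q$ of $N$ by $X$ with a map to $Y$ as above. These are the splittings of $u \smile \omega$ in the sense of \cite[\S4]{herr}. So the proof gives the equivalence of gerbes found there, banded by $-1$, and not only the equality of classes.
\end{remark}

\section{Illusie's Exact Sequence}

It remains to check the squares of \eqref{ladder}. The one containing $d_2$ is handled by $W$ again.

\begin{proof}[Proof of Theorem \ref{fiveterm}]
The sheaf $R^1\pi_*h'_K$ is the sheafification of
\[N \mapsto H^1(A'/N,h'_K) \simeq \Ext^1_{A'}(N,K).\]
Lemma \ref{local} identifies it with $\Hom_A(J \otimes -,K)$. This defines the middle vertical isomorphism. The square containing $\theta$ commutes, since both its horizontal arrows are sheafification maps.

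Next consider the first and last squares. A short exact sequence of $A$-modules gives short exact sequences of sheaves on both sites, and $\pi_*$ carries one to the other. So the edge maps $H^p(A/M,h_K) \to H^p(A'/M,h'_K)$ form a morphism of $\delta$-functors in the $A$-module $K$, as do the maps $\Ext^p_A(M,K) \to \Ext^p_{A'}(M,K)$. Both are the identity in degree zero. The squares commute by the universality of $\Ext^\bullet_A(M,-)$.

For the remaining square, fix $u$ and embed $h'_K$ in an injective sheaf $\mathcal I$ on $\AAmod/M$, with quotient $\mathcal Z$. Extend the embedding to a map $h'_W \to \mathcal I$. As $h'_W/h'_K = h'_Y$, it induces $h'_Y \to \mathcal Z$. Restricting along $X \subseteq W$ and applying $\pi_*$ gives a commutative diagram with exact rows
\[\begin{tikzcd}
0 \ar[r] & h_K \ar[r] \ar[d,equal] & h_X \ar[r] \ar[d] & h_Y \ar[r] \ar[d] & h_M \ar[r] \ar[d,"c"] & 0 \\
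0 \ar[r] & h_K \ar[r] & \pi_*\mathcal I \ar[r] & \pi_*\mathcal Z \ar[r] & R^1\pi_*h'_K \ar[r] & 0,
\end{tikzcd}\]
where $c$ is the induced map on cokernels. By naturality, the composite $h_Y \to R^1\pi_*h'_K$ is the boundary map of $0 \to h'_K \to h'_W \to h'_Y \to 0$. It sends $\id_Y$ to the class of the extension $W$, which corresponds to $u|_Y$ by \eqref{action}. Since $Y \to M$ is a cover, $c(\id_M) = u$.

The double boundary map of the bottom row is $d_2$ by (\ref{leray}). That of the top row sends $\id_M$ to $\nabla(u \smile \omega)$ by \eqref{pushout}. Hence $d_2(u) = \nabla(u \smile \omega)$.
\end{proof}

\appendix

\section{Torsors, Gerbes and Signs}\label{signs}

We state the general facts used above, together with our sign conventions.

\subsection{Cartan's criterion}\label{cartan}
Let $F$ be an abelian sheaf on a site with fiber products. If the \v{C}ech cohomology of $F$ vanishes in positive degrees for every cover of every object, then $H^p(U,F) = 0$ for every object $U$ and every $p > 0$. See \cite[V.4.3]{sga4} or \cite[Tag 03F9]{stacks}.

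\subsection{Torsors and gerbes}\label{gerbes}
For an abelian sheaf $F$, the groups $H^1(F)$ and $H^2(F)$ classify $F$-torsors and gerbes banded by $F$ \cite[Chapters III and IV]{giraud}. As in \cite[Definition A.1]{herr}, these identifications are normalized by the boundary maps of a short exact sequence $0 \to F \to G \to G'' \to 0$:
\begin{itemize}
\item For a section $s$ of $G''$, the class $\partial s$ is that of the torsor of its preimages in $G$.
\item For a $G''$-torsor $T$, the class $\partial[T]$ is that of the gerbe $\Lift(T)$. Its local objects are $G$-torsors with an equivariant map to $T$, and $F$ acts on them by translation.
\end{itemize}
A morphism of $F$-banded gerbes inducing $-1$ on $F$ is an equivalence of stacks, and the classes of the two gerbes are opposite. A gerbe has a global object exactly when its class is zero, and then its global objects up to isomorphism form a torsor under $H^1(F)$.

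Correspondingly, the class in $\Ext^1_A(M,K)$ of an extension is $\partial(\id_M)$. The class in $\Ext^2_A(M,K)$ of a 2-extension is $\partial\partial(\id_M)$, formed from its two short exact sequences.

\subsection{The Leray spectral sequence}\label{leray}
Let $\pi$ be a morphism of sites and $F$ an abelian sheaf on its source. There is an exact sequence
\[0 \to H^1(\pi_*F) \to H^1(F) \to H^0(R^1\pi_*F) \xrightarrow{d_2} H^2(\pi_*F) \to H^2(F),\]
see \cite[V.5]{sga4}. The sheaf $R^1\pi_*F$ is the sheafification of $U \mapsto H^1(\pi^*U,F)$, and the arrow into $H^0(R^1\pi_*F)$ is the sheafification map. The edge maps $H^p(\pi_*F) \to H^p(F)$ commute with the boundary maps of any short exact sequence that stays exact under $\pi_*$. If $0 \to F \to \mathcal I \to \mathcal Z \to 0$ is exact with $\mathcal I$ injective, then $d_2$ is the double boundary map $\partial\partial$ of
\[0 \to \pi_*F \to \pi_*\mathcal I \to \pi_*\mathcal Z \to R^1\pi_*F \to 0.\]
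This fixes the sign of $d_2$ as in \cite[Appendix A]{herr}, and \eqref{ladder} has the signs of \cite[\S5]{herr}. With the opposite convention for $d_2$, the vertical arrow out of $\Ext^2_A(M,K)$ becomes $-\nabla$, as in the introduction of \cite{herr}, and so does the one after it.

\end{document}
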